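\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title{\bfseries\normalsize INFINITE DIVISIBILITY OF NON-CENTRAL LIMITS\\ OF HERMITE AND LAGUERRE TYPE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The limit law in the non-central limit theorem is infinitely divisible, on every observation domain, when it belongs to the first or the second Wiener chaos. We prove that this fails in every higher order, for every dimension and every value of the memory parameter. The result covers Hermite rank at least three and, for chi-squared random fields, Laguerre rank at least two. We also prove that every Hermite process of order at least three has two-dimensional distributions which are not infinitely divisible, and that its one-dimensional distribution is not infinitely divisible when the Hurst index is close to one. The Hermite and Laguerre random fields which are infinitely divisible are completely determined. The main tools are a reduction principle for cumulants and a Gaussian bound on the lower tail.
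\end{abstract}

\section{Introduction}

Integrals over a growing domain of a non-linear function of a Gaussian random field with long-range dependence converge, after normalization, to a multiple Wiener-It\^o integral. Its order $q$ is the Hermite rank of the function (Taqqu, 1975, 1979; Dobrushin and Major, 1979). Leonenko, Ruiz-Medina and Taqqu (2015) obtained the corresponding reduction theorem for Gamma-correlated random fields. For chi-squared random fields, Laguerre rank $k$ leads to order $q=2k$.

For $q=2$ the limit is a weighted sum of independent centered chi-squared variables, and so it is infinitely divisible. Veillette and Taqqu (2013) studied the L\'evy measure of the Rosenblatt distribution, and Maejima and Tudor (2013) proved that this distribution is selfdecomposable. Leonenko, Ruiz-Medina and Taqqu (2015, 2017) extended these facts to regular compact domains of $\R^d$ and to Laguerre rank one. The joint infinite divisibility of Gaussian squares was characterized by Griffiths (1984), Bapat (1989) and Eisenbaum and Kaspi (2006). It was related to Markov loops by Le Jan (2011) and by Le Jan, Marcus and Rosen (2015). See also Basse-O'Connor, Pedersen and Rohde (2017) for pairs in the second chaos.

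For $q\geq3$ there is no Fredholm determinant formula for the characteristic function. The finite-dimensional distributions of Hermite processes are now known to have smooth densities (Moldavskaya, 2026), but to our knowledge their infinite divisibility has not been decided for any $q\geq 3$ or any Hurst index. The order of the chaos alone does not decide it: a product of three independent standard Gaussian variables is infinitely divisible.

The present paper shows that infinite divisibility stops at order two. For every $q\geq3$, in every dimension and for every memory parameter, there is a compact domain whose limit law is not infinitely divisible (Theorem \ref{t:domain}). For the Hermite process, the property fails for two time points (Theorem \ref{t:pair}). On a domain fixed in advance, it fails when the memory is strong enough (Theorem \ref{t:strong}). One case is not decided here: the one-dimensional law on a prescribed domain, such as $[0,1]$, for the remaining values of the memory parameter.

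The method resembles the reduction theorem of Leonenko, Ruiz-Medina and Taqqu (2015). There, the diagonal expansion shows that distant values of a function of rank $k$ interact through the $k$th power of the correlation, so that only the lowest rank survives. Here we consider the ranks of the \emph{powers of the limit variable itself}. Let $U$ be the limit variable of a small cell. Relative to the surrounding field, $U$ has rank $q$, but $U^2$ has rank two, and $U^3$ has rank one if $q$ is odd. For $q\geq3$, this mismatch produces cumulants which cannot be the moments of a L\'evy measure.

Section \ref{s:fields} defines the random fields. Section \ref{s:levy} gives necessary conditions for infinite divisibility, and Section \ref{s:red} the reduction principle for cumulants. One-dimensional and two-dimensional distributions are treated in Sections \ref{s:one} and \ref{s:two}. Section \ref{s:ros} deals with order two and completes the classification.

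\section{The Hermite and Laguerre random fields}
\label{s:fields}

Let $0<\alpha<d$, and put
\[
K(x,y)=|x-y|^{-\alpha},\qquad \sigma=(d-\alpha)/2 .
\]
Let $J$ be the positive multiple of $|x|^{\sigma-d}$ for which $(J*J)(x-y)=K(x,y)$. Its Fourier transform is a positive multiple of $|\xi|^{-\sigma}$. Let $W_1,\dots,W_r$ be independent white noises on $\R^d$. The generalized Gaussian fields $Y_i=J*W_i$ have covariance $K$, and we write $Y=(Y_1,\dots,Y_r)$.

A \emph{test function} is a bounded measurable real function with compact support. For a test function $f$ and a multi-index $\beta$ with $|\beta|\alpha<d$, the Wick power $\wick{Y^\beta}(f)$ is the multiple Wiener-It\^o integral
\[
\wick{Y^\beta}(f)=\int'\Big[\int_{\R^d} f(x)\prod_{i=1}^r\prod_{l=1}^{\beta_i}J(x-u_{il})\,dx\Big]\prod_{i,l}W_i(du_{il}).
\]
These variables satisfy the diagonal relation
\begin{equation}\label{diag}
\E\big[\wick{Y^\beta}(f)\,\wick{Y^{\beta'}}(g)\big]=\delta_{\beta,\beta'}\,\beta!\iint f(x)g(y)K(x,y)^{|\beta|}\,dx\,dy .
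\end{equation}
The following condition is assumed throughout.

\medskip
\noindent{\bfseries Condition A1.} The integer $q\geq1$ satisfies $0<\alpha<d/q$. The polynomial $P(y)=\sum_\beta p_\beta y^\beta$ is either $P(y)=y^q$ with $r=1$ (\emph{Hermite case}), or $P(y)=|y|^q$ with $r\geq1$ and $q=2k$ (\emph{Laguerre case}).
\medskip

We define
\[
Z(f)=\sum_\beta p_\beta\,\wick{Y^\beta}(f),\qquad Z(\D)=Z(1_\D).
\]
In the Hermite case, $Z(\D)$ is a multiple of the non-central limit of Hermite rank $q$ on the domain $\D$. For a standard Gaussian vector $y\in\R^r$ one has $\wick{|y|^{2k}}=(-2)^kk!\,L_k^{(r/2-1)}(|y|^2/2)$. In the Laguerre case, $Z(\D)$ is therefore a multiple of the limit of Laguerre rank $k$ for the chi-squared random field. The field $Z$ is called \emph{infinitely divisible} if every vector $(Z(f_1),\dots,Z(f_n))$ is.

The field is homogeneous and self-similar: the substitution
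\begin{equation}\label{scale}
f\longmapsto \eps^{q\alpha/2-d}f\big((\cdot-x)/\eps\big)
\end{equation}
preserves its law. For $d=1$, the process $Z_t=Z([0,t])$ has Hurst index $H=1-q\alpha/2\in(1/2,1)$. In the Hermite case it is a multiple of the Hermite process.

All graphs below may have multiple edges, but have no loops. For a graph $\Gamma$ on $\{1,\dots,n\}$, let
\[
I_\Gamma(f_1,\dots,f_n)=\int\prod_{v=1}^nf_v(x_v)\prod_{uv\in\Gamma}K(x_u,x_v)\,dx_1\cdots dx_n ,
\]
and write $I_\Gamma(f)$ when all the $f_v$ equal $f$. Let $\mathcal G_n$ be the set of connected graphs on $\{1,\dots,n\}$ in which every degree is $q$. The diagram formula (Peccati and Taqqu, 2011) gives the joint cumulants
\begin{equation}\label{diagram}
\kappa\big(Z(f_1),\dots,Z(f_n)\big)=\sum_{\Gamma\in\mathcal G_n}w(\Gamma)\,I_\Gamma(f_1,\dots,f_n).
\end{equation}
The weights $w(\Gamma)$ depend only on $\Gamma$ and $P$. They are strictly positive, because $P$ has non-negative coefficients and contains the monomial $y_1^q$.

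If all degrees equal $q$ and all $f_v\geq0$, the generalized H\"older inequality of Finner (1992), for the measures $f_v(x)dx$, gives
\begin{equation}\label{finner}
I_\Gamma(f_1,\dots,f_n)\leq\prod_{uv\in\Gamma}\Big(\iint f_u(x)f_v(y)K(x,y)^q\,dx\,dy\Big)^{1/q}<\infty .
\end{equation}
The same inequality, with constant factors inserted, shows that $I_\Gamma$ is finite whenever all degrees are at most $q$.

We write $a\lesssim b$ for $a\leq Cb$, where $C$ does not depend on the parameters being varied, and $a\asymp b$ when both $a\lesssim b$ and $b\lesssim a$.

\section{Necessary conditions for infinite divisibility}
\label{s:levy}

Infinitely divisible laws are closed under weak limits, and their characteristic functions have no real zeros (Sato, 1999). We also need the following classical facts.

\begin{lemma}\label{l:levy}
Let $X$ be an infinitely divisible random vector with finite moments of all orders and with L\'evy measure $\nu$.
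\begin{itemize}
\item[(i)] Every joint cumulant of order at least three of the coordinates of $X$ equals the corresponding moment of $\nu$.
\item[(ii)] If $\Prob(X_1<-x)\leq Ce^{-x^2/C}$ for all $x>0$, then $\nu\{u:u_1<0\}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The moments of $\nu$ of order at least two are finite (Sato, 1999, Theorem 25.3), so (i) follows by differentiating the L\'evy-Khintchine formula. For (ii), suppose that $\nu\{u_1\leq-\delta\}>0$ for some $\delta>0$. Then $X_1=X'+X''$, where $X''$ is a non-trivial compound Poisson variable with jumps at most $-\delta$, and $X'$ is independent of $X''$. Choose $M$ with $\Prob(X'<M)>0$. The Poisson probabilities give $\Prob(X_1<M-j\delta)\geq e^{-C'j\log j}$ for large $j$, contrary to the assumption.
\end{proof}

By the Cauchy-Schwarz inequality, the cumulants $\kappa_n$ of such a random variable satisfy
\begin{align}
\kappa_n^2&\leq\kappa_{n-2}\,\kappa_{n+2}&&\text{for even } n\geq6,\label{cs1}\\
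\kappa_n^2&\leq\kappa_{n-1}\,\kappa_{n+1}&&\text{for } n\geq4,\text{ if }\nu(-\infty,0)=0.\label{cs2}
\end{align}

For even $q$ we shall use (\ref{cs2}), and this requires a bound on the lower tail. The hypercontractive argument of Nelson (1966) does not give a strong enough bound on the whole range $\alpha<d/q$. Instead we shift the noise and use the coercivity of $P$, in the manner of Barashkov and Gubinelli (2020).

\medskip
\noindent{\bfseries Condition A2.} The test function $\chi$ satisfies $\int_{|\xi|>\rho}|\widehat\chi(\xi)|^2d\xi\leq C\rho^{-d}$ for all $\rho>0$.
\medskip

This condition holds for smooth $\chi$ and, when $d=1$, for the indicator of an interval.

\begin{lemma}\label{l:tail}
Let $q$ be even, and let $\chi$ satisfy {\bfseries Condition A2}. Then there is a constant $C$ such that $\Prob(Z(\chi^q)<-x)\leq Ce^{-x^2/C}$ for all $x>0$.
\end{lemma}

\begin{proof}
Fix an orthonormal basis $(e_l)$ of $L^2(\R^d)$ consisting of smooth functions with compact support. Let $\omega=(W_i(e_l))_{i\leq r,\,l\leq n}$, a standard Gaussian vector in $\R^{rn}$, and let $Y^{(n)}_i=\sum_{l\leq n}\omega_{il}\,J*e_l$. Then
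\[
F_n(\omega):=\E[Z(\chi^q)\mid\omega]=\int\chi^q\,\wick{P(Y^{(n)})}\,dx ,
\]
and $F_n\to Z(\chi^q)$ in mean square. No constant below depends on $n$.

For $h\in\R^{rn}$, put $\varphi_i=\chi\sum_lh_{il}\,J*e_l$ and $\varphi=(\varphi_1,\dots,\varphi_r)$. Since $P(y)=|y|^q$ is homogeneous, the binomial formula for Wick powers gives
\begin{equation}\label{shift}
F_n(\omega+h)=F_n(\omega)+\|\varphi\|_q^q+\sum_{1\leq|\beta|\leq q-1}\frac1{\beta!}\int T_\beta\,(\partial^\beta P)(\varphi)\,dx ,
\end{equation}
where $T_\beta=\chi^{|\beta|}\wick{(Y^{(n)})^\beta}$.

Let $\psi$ be an even real Schwartz function with $\widehat\psi=1$ on $\{|\xi|\leq1\}$ and $\widehat\psi=0$ on $\{|\xi|\geq2\}$. For $j\geq0$, let $S_j$ be convolution with $\psi_j=2^{jd}\psi(2^j\cdot)$. Put $S_{-1}=0$ and $\Delta_j=S_j-S_{j-1}$.

\emph{Step 1.} We show that
\begin{equation}\label{step1}
\|\Delta_j\varphi\|_2\lesssim2^{-j\sigma}|h|,\qquad j\geq0 .
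\end{equation}
By duality, it is enough to prove that $\|J*(\chi u)\|_2^2\lesssim2^{-2j\sigma}\|u\|_2^2$ for $u$ in the range of $\Delta_j$. For $j=0$ this holds because $K$ defines a bounded operator on $L^2$ of a bounded set. For $j\geq1$, the function $\widehat u$ vanishes on $\{|\xi|<2^{j-1}\}$, and $\|J*(\chi u)\|_2^2$ is a multiple of $\int|\widehat{\chi u}|^2|\xi|^{-2\sigma}d\xi$. The region $|\xi|\geq2^{j-2}$ contributes $\lesssim2^{-2j\sigma}\|\chi u\|_2^2$. For $|\xi|<2^{j-2}$, Condition A2 and the Cauchy-Schwarz inequality give $|\widehat{\chi u}(\xi)|^2\lesssim2^{-jd}\|u\|_2^2$. The integral of $|\xi|^{-2\sigma}$ over this ball is $\lesssim2^{j(d-2\sigma)}$. This proves (\ref{step1}).

\emph{Step 2.} Let $m=|\beta|$. The variable $S_jT_\beta(x)$ is the conditional expectation of $\wick{Y^\beta}(\chi^m\psi_j(x-\cdot))$ given $\omega$. By (\ref{diag}) and scaling, its variance is $\lesssim2^{jm\alpha}$ for all $x$. Outside a fixed ball, the variance is also $\lesssim|x|^{-2d-2}$. All moments on a fixed Wiener chaos are equivalent (Janson, 1997, Theorem 5.10), so
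\begin{equation}\label{step2}
\E\|S_jT_\beta\|_p\lesssim2^{jm\alpha/2},\qquad 2\leq p<\infty .
\end{equation}

\emph{Step 3.} Let $Q=\partial^\beta P$, which is homogeneous of degree $q-m$. Put
\[
a=\frac m{q-1}\in(0,1],\qquad \frac1{p_a}=\frac a2+\frac{1-a}q ,
\]
so that $q-m-a=q(1-a)$. Write $Q(\varphi)=\sum_{j\geq0}Q_j$, where $Q_j=Q(S_j\varphi)-Q(S_{j-1}\varphi)$. The series converges in $L^{q/(q-m)}$, and
\[
|Q_j|\lesssim|\Delta_j\varphi|\,\big(|S_j\varphi|+|S_{j-1}\varphi|\big)^{q-m-1}.
\]
Fix $j_0$ with $2^{j_0}\geq2q$. Then $\widehat{Q_j}$ is supported in $\{|\xi|\leq2^{j+j_0}\}$, so $\int T_\beta Q_j=\int(S_{j+j_0}T_\beta)Q_j$. We have
\[
\frac a2+\frac1{p_a}+\frac{q-m-1}q=1,\qquad \|\Delta_j\varphi\|_{p_a}\lesssim\|\Delta_j\varphi\|_2^a\,\|\varphi\|_q^{1-a}.
\]
H\"older's inequality and (\ref{step1}) now give
\begin{equation}\label{step3}
\Big|\int T_\beta\,Q(\varphi)\Big|\lesssim R_\beta\,|h|^a\big(\|\varphi\|_q^q\big)^{1-a},\qquad
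R_\beta=\sum_{j\geq0}2^{-j\sigma a}\|S_{j+j_0}T_\beta\|_{2/a}.
\end{equation}
The inequality $\sigma a>m\alpha/2$ is equivalent to $q\alpha<d$. Hence $\E R_\beta\lesssim1$ by (\ref{step2}).

\emph{Step 4.} Choose $R$, independent of $n$, so that the set
\[
A=\{\omega: F_n(\omega)\geq-R\text{ and }R_\beta(\omega)\leq R\text{ for all }\beta\}
\]
has probability at least $1/2$. For $\omega\in A$, relations (\ref{shift}) and (\ref{step3}) and Young's inequality give $F_n(\omega+h)\geq-R-C|h|$ for every $h$. By the Gaussian isoperimetric inequality (Borell, 1975), the distance from $\omega$ to $A$ exceeds $x$ with probability at most $e^{-x^2/2}$. Thus $\Prob(F_n<-R-Cx)\leq e^{-x^2/2}$, and we let $n\to\infty$.
\end{proof}

\section{Reduction principle for cumulants}
\label{s:red}

In this section $q\geq3$. Fix a smooth function $\chi\geq0$, not identically zero, supported in the ball $\{|x|\leq1/4\}$. For an integer $L$, let $N=L^d$, and let $x_1,\dots,x_N$ be the points of $L^{-1}\{0,\dots,L-1\}^d$. For $0<\eps\leq1/L$, define
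\begin{equation}\label{cells}
f_{N,\eps}(x)=\sum_{i=1}^N\eps^{q\alpha/2-d}\chi^q\Big(\frac{x-x_i}\eps\Big).
\end{equation}
We call the supports of the $N$ terms \emph{cells}. By (\ref{scale}), $Z(f_{N,\eps})$ is a sum of $N$ dependent copies of $Z(\chi^q)$. Their interaction is measured by
\[
\Lambda=N\eps^\alpha,\qquad \zeta=(L\eps)^\alpha=\Lambda N^{\alpha/d-1}\leq1 .
\]

\begin{proposition}\label{p:red}
Let $\Gamma$ be a connected graph with degrees at most $q$, and let $e(\Gamma)=\sum_v(q-\deg v)$. For a partition $\pi$ of its vertices, let $p$ be the number of blocks and $c$ the number of edges joining different blocks. Then, for large $N$ and uniformly in $\eps$,
\[
I_\Gamma(f_{N,\eps})\asymp\eps^{\alpha e(\Gamma)/2}\sum_\pi S_\pi ,
\]
where the numbers $S_\pi$ satisfy
\begin{align}
N^{p-c}\Lambda^c\lesssim S_\pi&\lesssim N\Lambda^{p-1},\label{tree}\\
S_\pi&\lesssim\Lambda^p\zeta^{c-p}\qquad\text{if }c\geq p .\label{cycle}
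\end{align}
\end{proposition}

\begin{proof}
Put $M_{ii'}=\eps^\alpha|x_i-x_{i'}|^{-\alpha}$ for $i\neq i'$, and $M_{ii}=0$. Since $2\alpha<d$,
\[
\max_i\sum_{i'}M_{ii'}\lesssim\Lambda,\qquad \Big(\sum_{i,i'}M_{ii'}^2\Big)^{1/2}\lesssim\Lambda,\qquad \Lambda/N\lesssim M_{ii'}\leq\zeta\quad(i\neq i').
\]
Expand every factor $f_{N,\eps}$ by (\ref{cells}). Group the terms according to the partition $\pi$ which records the vertices lying in a common cell, and substitute $x=x_i+\eps y$ in each cell. An edge inside a block becomes $\eps^{-\alpha}K(y,y')$. An edge between the cells $i\neq i'$ is comparable to $\eps^{-\alpha}M_{ii'}$. The powers of $\eps$ combine to $\eps^{\alpha e(\Gamma)/2}$, and the remaining integrals in $y$ are finite positive constants. This gives the stated formula with
\[
S_\pi=\sum_{i_1,\dots,i_p\text{ distinct}}\ \prod_{uv\in\Gamma/\pi}M_{i_ui_v}.
\]
Here $\Gamma/\pi$ is the connected graph, with $p$ vertices and $c$ edges, obtained by contracting the blocks.

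The lower bound follows from $M_{ii'}\gtrsim\Lambda/N$. For the upper bound in (\ref{tree}), keep a spanning tree of $\Gamma/\pi$, bound the other edges by one, and sum over the leaves successively. If $c\geq p$, keep a connected spanning subgraph with $p$ edges, and bound the other edges by $\zeta$. This subgraph has exactly one cycle, of some length $l\geq2$. Summing over the vertices outside the cycle gives a factor $\lesssim\Lambda^{p-l}$. The cycle gives at most $\mathrm{Tr}\,M^l\leq(\mathrm{Tr}\,M^2)^{l/2}\lesssim\Lambda^l$.
\end{proof}

Lower bounds will come from two small graphs. A \emph{pair} consists of two vertices joined by $q-1$ edges, so each vertex has one free half-edge. For odd $q$, a \emph{triple} consists of three vertices joined by $(q-1)/2$, $(q-1)/2$ and $(q+1)/2$ edges, so exactly one half-edge is free. These graphs express the ranks of $U^2$ and $U^3$ mentioned in the Introduction.

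\section{One-dimensional distributions}
\label{s:one}

For $q\leq2$, the variable $Z(\D)$ is infinitely divisible for every compact $\D$, since it is Gaussian or a weighted sum of independent centered chi-squared variables. Our main result is the converse.

\begin{theorem}\label{t:domain}
Assume {\bfseries Condition A1}, with $q\geq3$. There is a finite union $\D$ of closed cubes such that $Z(\D)$ is not infinitely divisible. If $d\geq2$, one may instead take for $\D$ the closure of a bounded connected open set with smooth boundary.
\end{theorem}

\begin{proof}
We first find a test function $f\geq0$ for which $Z(f)$ is not infinitely divisible. Let $\kappa_n$ denote the cumulants of $Z(f)$. All terms in (\ref{diagram}) are then non-negative.

\emph{Even $q$.} Put $\delta=(1-\alpha/d)/2$, and choose $\eps$ so that $\Lambda=N^\delta$. Then $\zeta=1/\Lambda$. Let $f=f_{N,\eps}$.

Take $\Gamma\in\mathcal G_n$ and a partition $\pi$ with $p\geq2$ blocks, of which $s$ are singletons. Every degree in $\Gamma/\pi$ is even and positive, and a singleton has degree $q\geq4$. Hence $c\geq p+s$, and (\ref{cycle}) gives
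\[
S_\pi\lesssim\Lambda^{2p-c}\leq\Lambda^{p-s}\leq\Lambda^{\lfloor n/2\rfloor},
\]
because $p-s$ is the number of blocks with at least two vertices. The partition with one block has $S_\pi=N$. Therefore
\[
\kappa_n\lesssim N+\Lambda^{\lfloor n/2\rfloor}.
\]
Now join $j\geq2$ pairs in a cycle, using their free half-edges. This gives a graph in $\mathcal G_{2j}$, and the partition into the pairs has $p=c=j$. By (\ref{tree}), $\kappa_{2j}\gtrsim\Lambda^j$.

Fix $j$ with $(j-1)\delta\geq1$, so that $N\leq\Lambda^{j-1}$. Then
\[
\kappa_{2j}^2\gtrsim\Lambda^{2j},\qquad \kappa_{2j-1}\kappa_{2j+1}\lesssim\Lambda^{2j-1}.
\]
So the inequality in (\ref{cs2}) fails for large $N$. On the other hand, $Z(f)$ is a finite sum of copies of $Z(\chi^q)$, and has a Gaussian lower tail by Lemma \ref{l:tail}. If it were infinitely divisible, Lemma \ref{l:levy} would imply that inequality.

\emph{Odd $q$.} Choose $\eps$ so that $\Lambda=1$, that is, $\eps^\alpha=1/N$. Let $B$ be the unit ball centered at $(4,0,\dots,0)$. For a parameter $\lambda\geq1$, put
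\[
f=f_{N,\eps}+\gamma1_B,\qquad\gamma=\lambda N^{-(q-2)/2}.
\]
The implied constants below depend on neither $N$ nor $\lambda$.

Expand (\ref{diagram}) by multilinearity. A term is given by a graph $\Gamma\in\mathcal G_n$ and a set of $s$ marked vertices which carry $\gamma1_B$. Delete the marked vertices, and let $C_1,\dots,C_m$ be the connected components of what remains. Then $e(C_i)$ is the number of edges from $C_i$ to the marked vertices. Between $B$ and the cells we have $K\asymp1$. The edges among the marked vertices give a finite positive integral. By Proposition \ref{p:red}, the term is therefore comparable to
\begin{equation}\label{term}
\gamma^s\prod_{i=1}^mI_{C_i}(f_{N,\eps})\asymp\gamma^s\prod_{i=1}^mN^{1-e(C_i)/2}.
\end{equation}

For $s=0$ this is $N$. For $s\geq1$, every $e(C_i)$ is at least one. So (\ref{term}) is at most $\gamma^sN^{l/2}$, where $l$ is the number of components with $e(C_i)=1$. Such a component has at least three vertices, since one vertex gives $e=q$ and two vertices give an even $e$. Hence
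\[
l\leq(n-s)/3,\qquad l\leq qs .
\]

Let $n\leq3q+3$. If $s\geq2$, the term is
\[
\lesssim\lambda^sN^{(n-(3q-5)s)/6}\leq\lambda^sN^{(13-3q)/6}\leq\lambda^sN^{2/3}.
\]
If $s=1$, then $l\leq q$ and the term is $\lesssim\lambda N$. If moreover $n=3q-1$, then $l\leq q-1$ and the term is $\lesssim\lambda N^{1/2}$. Finally, one marked vertex joined to $q$ triples is a graph in $\mathcal G_{3q+1}$, and its term is $\asymp\gamma N^{q/2}=\lambda N$. Thus, for fixed $\lambda$,
\[
\limsup_{N\to\infty}\frac{\kappa_{3q-1}}N\lesssim1,\qquad
\liminf_{N\to\infty}\frac{\kappa_{3q+1}}N\gtrsim\lambda,\qquad
\limsup_{N\to\infty}\frac{\kappa_{3q+3}}N\lesssim\lambda .
\]
The integer $3q+1$ is even. Taking $\lambda$ large and then $N$ large contradicts (\ref{cs1}), so $Z(f)$ is not infinitely divisible.

\emph{Passage to a domain.} After multiplication by a constant, $0\leq f\leq1$. Divide a cube containing the support of $f$ into $j^d$ equal cubes. In each of them, keep the concentric closed cube whose volume is the integral of $f$ over it, and keep nothing if this integral is zero. Let $\D_j$ be the union of the cubes kept. Then $1_{\D_j}\to f$ weakly in $L^2$.

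The kernel $K^q$ is a locally integrable convolution kernel, so it defines a compact operator on $L^2$ of a bounded set. By (\ref{diag}), $Z(\D_j)\to Z(f)$ in mean square. Since infinitely divisible laws form a closed class, $Z(\D_j)$ is not infinitely divisible for large $j$.

For the same reason, the conclusion persists when $\D_j$ is changed, inside a fixed ball, on a set of sufficiently small measure. If $d\geq2$, we can join the cubes by thin tubes and smooth the boundary.
\end{proof}

The domain in Theorem \ref{t:domain} depends on $\alpha$. The next result concerns a domain fixed in advance.

\begin{theorem}\label{t:strong}
Consider the Hermite case with $q\geq3$, and let $\D$ be a compact set of positive measure. There is $\alpha_0>0$ such that $Z(\D)$ is not infinitely divisible for $0<\alpha<\alpha_0$. In particular, the Hermite distribution of order $q$ is not infinitely divisible when $H$ is close to one.
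\end{theorem}

\begin{proof}
We start from the limit $\alpha\to0$, which is known for rectangles (Araya and Tudor, 2019). Let $\tau^2=\iint_{\D^2}K$ and $\xi=Y(\D)/\tau$, a standard Gaussian variable. Let $H_q$ be the Hermite polynomial. As $\alpha\to0$, dominated convergence gives $\E Z(\D)^2\to q!|\D|^2$ and
\[
\E[Z(\D)H_q(\xi)]=q!\int_\D\Big(\frac1\tau\int_\D K(x,y)\,dy\Big)^qdx\longrightarrow q!|\D| .
\]
Hence $Z(\D)/|\D|-H_q(\xi)\to0$ in mean square. It suffices to show that $H_q(\xi)$ is not infinitely divisible. Recall that $H_q$ has $q-1$ real critical points, all non-degenerate, and that its critical values $v_j$ are non-zero.

Let $q$ be odd. The characteristic function $\phi$ of $H_q(\xi)$ is real. By the method of stationary phase,
\[
\phi(t)=t^{-1/2}\big(\Phi(t)+o(1)\big)\quad(t\to\infty),\qquad \Phi(t)=\sum_jc_je^{\pm i\pi/4}e^{iv_jt},
\]
with $c_j>0$. The coefficients have positive real part, so $\Phi$ is not identically zero. It is a real almost periodic function with mean zero. So $\phi$ takes negative values, and therefore has a real zero.

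Let $q$ be even. Put $X=H_q(\xi)-\min H_q$, and let $v>0$ be the smallest value of $H_q-\min H_q$ at a local maximum. There is such a maximum because $q\geq4$. Define
\[
g(x)=\E\big[(x-X)^{-1/2};\,X<x\big],\qquad g^*(x)=\sup_{y\leq x}g(y).
\]
We have $g^*(x)<\infty$ for $x<v$. Indeed, neighborhoods of regular points give bounded contributions, and so do the local minima, since $\int_{y^2<b}(b-y^2)^{-1/2}dy=\pi$ for all $b>0$. At the local maximum with value $v$, Fatou's lemma and $\int_0^1dy/y=\infty$ show that $g(x)\to\infty$ as $x\uparrow v$.

Suppose that $X$ is infinitely divisible, with law $\mu$ and L\'evy measure $\nu$. Its essential infimum is zero, so its Laplace transform is $\exp(-\int_0^\infty(1-e^{-ty})\nu(dy))$. Differentiation gives the classical equation $x\,\mu(dx)=(\mu*\varrho)(dx)$, where $\varrho(dy)=y\,\nu(dy)$ is locally finite (Steutel and van Harn, 2004). Convolving with $x_+^{-1/2}$, we obtain
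\[
xg(x)-\E(x-X)_+^{1/2}=\int g(x-y)\,\varrho(dy).
\]
Choose $\delta\in(0,v)$ with $\varrho(0,\delta]\leq v/4$. For $v/2\leq x<v$,
\[
\tfrac v2\,g(x)\leq\sqrt v+\tfrac v4\,g^*(x)+\varrho(0,v]\,g^*(v-\delta).
\]
It follows that $g^*$ is bounded on $[0,v)$, which is a contradiction.
\end{proof}

\section{Two-dimensional distributions}
\label{s:two}

We now take $d=1$ and $Z_t=Z([0,t])$. Here a single small cell is enough.

\begin{theorem}\label{t:pair}
Assume {\bfseries Condition A1}, with $d=1$ and $q\geq3$. There is $\eps_0>0$ such that $(Z_s,Z_t)$ is not infinitely divisible whenever $0<s/t<\eps_0$. In particular, no Hermite process of order at least three is infinitely divisible, whatever its Hurst index.
\end{theorem}

\begin{proof}
By self-similarity, it is enough to consider $U=\eps^{-H}Z_\eps$ and $V=Z_1$ for small $\eps$. Put $\eta=\eps^{\alpha/2}$. Let $\kappa_{ij}$ be the joint cumulant of $i$ copies of $U$ and $j$ copies of $V$.

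We claim that a graph in (\ref{diagram}) with $c$ edges between the $U$-vertices and the $V$-vertices has
\begin{equation}\label{eta}
I_\Gamma\asymp\eta^c .
\end{equation}
In (\ref{finner}), an edge between two vertices of the same kind gives a constant. An edge between vertices of different kinds gives
\[
\Big(\eps^{-H}\int_0^\eps\!\!\int_0^1|x-y|^{-q\alpha}dy\,dx\Big)^{1/q}\lesssim\eps^{(1-H)/q}=\eta .
\]
For the lower bound, use $K\geq1$ on these $c$ edges. The integral then factorizes. By scaling, the $U$-part is a positive multiple of $\eps^{i(1-H)-\alpha(iq-c)/2}=\eta^c$. This proves (\ref{eta}).

Note that $c\geq1$ and $c\equiv iq\pmod2$. Suppose that $(U,V)$ is infinitely divisible, with L\'evy measure $\nu(du,dv)$. By Lemma \ref{l:levy}, $\kappa_{ij}=\int u^iv^jd\nu$ for $i+j\geq3$.

Let $q$ be odd. Two triples joined by one edge give $\kappa_{33}\gtrsim\eta$. By parity, $\kappa_{22}\lesssim\eta^2$ and $\kappa_{44}\lesssim\eta^2$. The Cauchy-Schwarz inequality $\kappa_{33}^2\leq\kappa_{22}\kappa_{44}$ yields $\eta^2\lesssim\eta^4$.

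Let $q$ be even. Two pairs joined by two edges give $\kappa_{22}\gtrsim\eta^2$. By parity, $\kappa_{32}\lesssim\eta^2$. A single $U$-vertex has $c=q$, so $\kappa_{12}\lesssim\eta^q$. By Lemma \ref{l:tail} with $\chi=1_{[0,1]}$, and by Lemma \ref{l:levy}, the measure $\nu$ is carried by $\{u\geq0\}$. Hence $\kappa_{22}^2\leq\kappa_{12}\kappa_{32}$, which yields $\eta^4\lesssim\eta^{q+2}\leq\eta^6$.

Both conclusions are false for small $\eps$.
\end{proof}

\section{The Rosenblatt random field}
\label{s:ros}

It remains to consider $q=2$. For a test function $f\geq0$, define $T_fh=\sqrt f\,(J*h)$ on $L^2(\R^d)$. The operator $A_f=T_f^*T_f$ is non-negative and Hilbert-Schmidt, and it is linear in $f$. Let $\lambda_n$ be its eigenvalues. As in Leonenko, Ruiz-Medina and Taqqu (2015), the Karhunen-Lo\`eve expansion gives
\begin{equation}\label{fred}
Z(f)=\sum_{i=1}^r\sum_{n\geq1}\lambda_n(\xi_{in}^2-1),\qquad
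\log\E e^{-Z(f)}=-\frac r2\log\det\nolimits_2(I+2A_f).
\end{equation}
Here the $\xi_{in}$ are independent standard Gaussian variables, and $\det_2$ is the regularized Fredholm determinant. In particular, $Z(f)$ is infinitely divisible, with no Gaussian part and with L\'evy measure on $(0,\infty)$.

The sufficiency in the next theorem is due to Le Jan (2011) and to Le Jan, Marcus and Rosen (2015). The necessity is an analogue, for a singular kernel, of the theorem of Eisenbaum and Kaspi (2006).

\begin{theorem}\label{t:ros}
Assume {\bfseries Condition A1}, with $q=2$. The field $Z$ is infinitely divisible if and only if $\alpha\geq d-2$.
\end{theorem}

\begin{proof}
Let $\alpha\geq d-2$. After a linear change of time, $K$ is the potential density of the transient isotropic stable process of index $d-\alpha\in(0,2]$. Let $\mu$ be its loop measure, and let $\ell(f)$ be the integral of $f$ along a loop. For test functions $f\geq0$ and $n\geq2$,
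\[
\int\ell(f)^nd\mu=(n-1)!\int\prod_{i=1}^nf(x_i)K(x_i,x_{i+1})\,dx=(n-1)!\,\mathrm{Tr}\,A_f^n,
\]
where $x_{n+1}=x_1$ (Le Jan, Marcus and Rosen, 2015, Lemma 2.1 and Remark 2.1). Given non-negative test functions $f_1,\dots,f_m$, the image of $(r/2)\mu$ under $2(\ell(f_1),\dots,\ell(f_m))$ is thus a L\'evy measure. By (\ref{fred}) and polarization, the associated centered infinitely divisible law has the same cumulants as $(Z(f_1),\dots,Z(f_m))$. This vector has an exponential moment, so the two laws coincide. Signed test functions follow by linearity.

Conversely, let $Z$ be infinitely divisible. Take test functions $f,g\geq0$ and a ball $B$ centered at the origin. By (\ref{fred}), the vector $(Z(f),Z(g),Z(B))$ has no Gaussian part, and its L\'evy measure $\nu$ is carried by $[0,\infty)^3$. Apply (\ref{fred}) to $af+bg+(t/2)1_B$, and differentiate in $a$ and $b$ at zero. With $R_t=(I+tA_{1_B})^{-1}$, we obtain
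\begin{equation}\label{green}
\int uv\,e^{-tw/2}\,\nu(du,dv,dw)=2r\,\|T_fR_tT_g^*\|_{HS}^2=2r\iint f(x)g(y)G_t(x,y)^2\,dx\,dy .
\end{equation}
Here
\[
G_t(x,y)=K(x,y)-t\big\langle K(x,\cdot),(I+tK_B)^{-1}K(y,\cdot)\big\rangle_{L^2(B)},
\]
and $K_B$ is the operator with kernel $K$ on $L^2(B)$. Since $2\alpha<d$, the function $G_t(x,y)$ is continuous in $(t,x,y)$ for $x\neq y$.

The left side of (\ref{green}) is non-increasing in $t$ for all $f$ and $g$. Hence so is $G_t(x,y)^2$. As $G_0=K>0$, it follows that $G_t\geq0$. In particular,
\[
\big\langle J*\varphi,\,(I+A_{1_B})^{-1}(J*\varphi')\big\rangle\geq0
\]
for all smooth test functions $\varphi,\varphi'\geq0$.

As $B$ increases to $\R^d$, the quadratic form $\int_B(J*h)^2$ of $A_{1_B}$ increases to the form of the Fourier multiplier $\widehat J^{\,2}$. By the monotone convergence theorem for closed forms (Simon, 1978), the resolvents converge strongly. Therefore the multiplier
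\[
\frac{\widehat J(\xi)^2}{1+\widehat J(\xi)^2}=\frac1{1+c|\xi|^{d-\alpha}},\qquad c>0,
\]
preserves positivity. It is continuous and equals one at the origin, so it is a characteristic function. If $d-\alpha>2$, it equals $1-o(|\xi|^2)$, and the only such characteristic function is the constant one. Hence $d-\alpha\leq2$.
\end{proof}

Theorems \ref{t:domain} and \ref{t:ros} give the complete classification.

\begin{corollary}\label{c:class}
Under {\bfseries Condition A1}, the random field $Z$ is infinitely divisible if and only if $q=1$, or $q=2$ and $\alpha\geq d-2$. In particular, a Hermite process is infinitely divisible if and only if it is a fractional Brownian motion or a Rosenblatt process.
\end{corollary}

\begin{remark}
Limits of sums of $n$ independent identically distributed random vectors, whose common law may depend on $n$, are infinitely divisible. Consequently, a Hermite process of order at least three cannot be obtained by aggregating an increasing number of independent copies of a process, under any centering and normalization. It cannot be a limit of infinitely divisible moving averages either.
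\end{remark}

{\small
\section*{References}
\begin{itemize}
\item[] Araya, H., Tudor, C.A., 2019. Behavior of the Hermite sheet with respect to the Hurst index. \emph{Stochastic Process. Appl.} \textbf{129}, 2582--2605.
\item[] Bapat, R.B., 1989. Infinite divisibility of multivariate gamma distributions and M-matrices. \emph{Sankhy\=a A} \textbf{51}, 73--78.
\item[] Barashkov, N., Gubinelli, M., 2020. A variational method for $\Phi^4_3$. \emph{Duke Math. J.} \textbf{169}, 3339--3415.
\item[] Basse-O'Connor, A., Pedersen, J., Rohde, V., 2017. On infinite divisibility of a class of two-dimensional vectors in the second Wiener chaos. arXiv:1705.09508.
\item[] Borell, C., 1975. The Brunn-Minkowski inequality in Gauss space. \emph{Invent. Math.} \textbf{30}, 207--216.
\item[] Dobrushin, R.L., Major, P., 1979. Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{50}, 27--52.
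\item[] Eisenbaum, N., Kaspi, H., 2006. A characterization of the infinitely divisible squared Gaussian processes. \emph{Ann. Probab.} \textbf{34}, 728--742.
\item[] Finner, H., 1992. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} \textbf{20}, 1893--1901.
\item[] Griffiths, R.C., 1984. Characterization of infinitely divisible multivariate gamma distributions. \emph{J. Multivariate Anal.} \textbf{15}, 13--20.
\item[] Janson, S., 1997. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, Cambridge.
\item[] Le Jan, Y., 2011. \emph{Markov Paths, Loops and Fields}. Lecture Notes in Mathematics 2026. Springer, Berlin.
\item[] Le Jan, Y., Marcus, M.B., Rosen, J., 2015. Permanental fields, loop soups and continuous additive functionals. \emph{Ann. Probab.} \textbf{43}, 44--84.
\item[] Leonenko, N.N., Ruiz-Medina, M.D., Taqqu, M.S., 2015. Non-central limit theorems for random fields subordinated to Gamma-correlated random fields. arXiv preprint, April 2015.
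\item[] Leonenko, N.N., Ruiz-Medina, M.D., Taqqu, M.S., 2017. Rosenblatt distribution subordinated to Gaussian random fields with long-range dependence. \emph{Stoch. Anal. Appl.} \textbf{35}, 144--177.
\item[] Maejima, M., Tudor, C.A., 2013. On the distribution of the Rosenblatt process. \emph{Statist. Probab. Lett.} \textbf{83}, 1490--1495.
\item[] Moldavskaya, E., 2026. Malliavin smoothness of Hermite processes of arbitrary order and their Wiener integrals. arXiv:2609.13320.
\item[] Nelson, E., 1966. A quartic interaction in two dimensions. In \emph{Mathematical Theory of Elementary Particles}, 69--73. MIT Press, Cambridge, MA.
\item[] Peccati, G., Taqqu, M.S., 2011. \emph{Wiener Chaos: Moments, Cumulants and Diagrams}. Springer, Milan.
\item[] Sato, K., 1999. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, Cambridge.
\item[] Simon, B., 1978. A canonical decomposition for quadratic forms with applications to monotone convergence theorems. \emph{J. Funct. Anal.} \textbf{28}, 377--385.
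\item[] Steutel, F.W., van Harn, K., 2004. \emph{Infinite Divisibility of Probability Distributions on the Real Line}. Marcel Dekker, New York.
\item[] Taqqu, M.S., 1975. Weak convergence to fractional Brownian motion and to the Rosenblatt process. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{31}, 287--302.
\item[] Taqqu, M.S., 1979. Convergence of integrated processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{50}, 53--83.
\item[] Veillette, M.S., Taqqu, M.S., 2013. Properties and numerical evaluation of the Rosenblatt distribution. \emph{Bernoulli} \textbf{19}, 982--1005.
\end{itemize}
}

\end{document}
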